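# Must light be null to stay knotted?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Null solutions of Maxwell's equations carry their field lines along light rays, so their knots last forever. We determine to what extent nullness is needed. For the field as a whole, it is necessary. A localized light field is null if and only if its magnetic flux is carried by some flow no faster than light, and if and only if its magnetic lines have the same topology on all spacelike slices. For individual knots, nullness is unnecessary. We construct non-null pulses with compactly supported data containing, for all time, tubes of any link type in which the field lines follow any prescribed time-dependent Hamiltonian dynamics, up to an arbitrarily small error. This property survives every sufficiently small perturbation of the data. In particular, an open set of light fields contains all knots and links at all times.

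## 1. Introduction

Since Kelvin's work on vortex motion, the permanence of a knotted field line has usually been explained by a flow that carries it. Empty space supplies no such flow, and the field lines of light generally reconnect. Rañada's Hopfion [1] showed that there are exceptions. Its lines, and those of the torus-knotted fields of [2], keep their topology because the fields satisfy the null conditions

$$\mathbf E\cdot\mathbf B=0,\qquad |\mathbf E|=|\mathbf B| \tag{1}$$

throughout space-time. (The speed of light is 1.) The normalized Poynting field then provides the missing flow [3, 4].

Kedia, Peralta-Salas and Irvine [5] asked when knots in light stay knotted. They proved that analytic null data with a smooth normalized Poynting field remain null exactly when that field is initially shear-free. Bode [6] later realized every link by closed lines of a null field of finite energy. Bode and Peralta-Salas [7] obtained null fields with invariant tori of any knot type, and a null field containing all positive torus knots. All these results use nullness as a sufficient condition, and an arbitrarily small perturbation of the data can destroy it.

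Two questions remain. Can any other mechanism preserve the topology of a light field? And can a knot last forever without fine tuning? We answer both.

Our first main result, Eq. (7), is that nullness is necessary for preserving the topology of a whole localized field. This holds whether preservation means causal transport of flux (Theorem 1) or merely topological equivalence on all spacelike slices (Theorem 2). Our second main result (Theorem 3) is that this rigidity disappears inside knotted tubes. There the field lines of a compactly supported pulse can be prescribed approximately for all $t\in\mathbb R$, stably under perturbation of the data.

Section 2 sets up the two notions of preservation, and Section 3 identifies both with nullness. Section 4 constructs the non-null pulses, and Section 5 describes their closed lines and invariant tori. Complete proofs are in the appendices.

## 2. Flows and slices of light fields

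A *light field* is a smooth solution on $\mathbb R\times\mathbb R^3$ of

$$i\,\partial_t\mathbf F=\nabla\times\mathbf F,\qquad \nabla\cdot\mathbf F=0,\qquad \mathbf F=\mathbf E+i\mathbf B .$$

Write $W=\frac12|\mathbf F|^2$ for the energy density, $\mathcal E=\int W\,dx$ for the energy, and $\mathbf S=\mathbf E\times\mathbf B$. Since

$$W^2-|\mathbf S|^2=\tfrac14\left(|\mathbf E|^2-|\mathbf B|^2\right)^2+(\mathbf E\cdot\mathbf B)^2, \tag{2}$$

the quantity $W-|\mathbf S|$ is nonnegative and vanishes exactly where (1) holds. We call the field *localized* if

$$\int(1+|x|)\,W(0,x)\,dx<\infty. \tag{3}$$

This asks only that the energy and its first moment converge absolutely. It covers compactly supported data and the knotted fields of [1, 2, 6], which decay like $|x|^{-4}$.

The classical meaning of "staying knotted" is that magnetic flux is frozen into a velocity field $\mathbf v$ [3]:

$$\partial_t\mathbf B=\nabla\times(\mathbf v\times\mathbf B). \tag{4}$$

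We call $\mathbf v$ *causal* if it is measurable and $|\mathbf v|\le1$, and we read (4) in the sense of distributions. Equation (4) only requires $\mathbf E+\mathbf v\times\mathbf B$ to be a gradient, so locally it forces neither condition in (1). To measure its failure, let $\mathcal P$ be the $L^2$ projection onto divergence-free fields and set

$$\Gamma_{\mathbf v}(t)=\|\mathcal P(\mathbf E+\mathbf v\times\mathbf B)\|_{L^2}
=\|\partial_t\mathbf B-\nabla\times(\mathbf v\times\mathbf B)\|_{\dot H^{-1}}.$$

There is also a purely topological meaning. Field lines depend on a choice of simultaneity, a point discussed in [8]. A *slice* is a Cauchy surface $t=f(x)$, where $f$ is smooth, $|\nabla f|<1$, and $f$ is constant outside a compact set. Maxwell's equations say that the Faraday form and its dual,

$$\mathcal F=\mathbf E^\flat\wedge dt+\iota_{\mathbf B}\mathrm{vol},\qquad
\mathcal G=-\mathbf B^\flat\wedge dt+\iota_{\mathbf E}\mathrm{vol},$$

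are closed. Their restrictions to a slice correspond to the divergence-free fields

$$\mathbf B_f=\mathbf B+\mathbf E\times\nabla f,\qquad \mathbf E_f=\mathbf E-\mathbf B\times\nabla f, \tag{5}$$

with $\mathbf E,\mathbf B$ evaluated at $(f(x),x)$. The lines of these fields are the magnetic and electric lines on the slice.

Two vector fields $X,Y$ have the same *topological type* if a homeomorphism from $\{X\ne0\}$ onto $\{Y\neq0\}$ takes lines to lines. The homeomorphism need not be smooth or preserve flux.

## 3. Which light fields keep their topology?

A flow no faster than light can induce an electric field no larger, in $L^2$, than the magnetic field it carries. But over its whole history, a localized wave divides its energy equally between the two fields. The inequality must therefore be an equality at every moment, and the case of equality is (1). This argument has a quantitative form.

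**Theorem 1.** *For every localized light field and every causal $\mathbf v$,*

$$\iint (W-|\mathbf S|)\,dx\,dt\;\le\;\iint (W-\mathbf v\cdot\mathbf S)\,dx\,dt\;\le\;\sqrt{2\mathcal E}\int_{-\infty}^{\infty}\Gamma_{\mathbf v}(t)\,dt. \tag{6}$$

*A causal solution of (4) on all of space-time exists if and only if the field is null. In that case $\mathbf v=\mathbf S/W$ almost everywhere on $\{W>0\}$.*

Thus the departure from nullness bounds from below the slippage of flux through every causal flow. In particular, a localized field with $\mathbf E\cdot\mathbf B=0$ and $|\mathbf E|\le|\mathbf B|$ everywhere is null. Some decay is needed, as a constant magnetic field shows.

A non-null localized field therefore has a point where $\mathbf E\cdot\mathbf B\ne0$ or $|\mathbf E|>|\mathbf B|$. Near such a point, bending the slice changes the topology of the lines.

**Theorem 2.** *If a light field is null, the fields $\mathbf B_f$ on all slices have the same topological type. If a localized light field is not null, the fields $\mathbf B_f$ have uncountably many topological types.*

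The proofs are in Appendices A and B. For localized light fields they give

$$\boxed{\ \mathbf B\text{ is frozen into a causal flow}\iff \mathbf F\cdot\mathbf F\equiv0\iff \text{all }\mathbf B_f\text{ have the same topological type}\ } \tag{7}$$

By the symmetry $\mathbf F\mapsto i\mathbf F$, the same holds with $\mathbf E$ in place of $\mathbf B$. Preserving either family of lines forces the other to be preserved too. For localized data satisfying the regularity assumptions of [5], the null and shear-free initial conditions found there are therefore necessary, as well as sufficient, for preserving the topology in either sense.

## 4. Constructing knotted pulses that are not null

### 4.1. Prescribing the field lines for all time

Let $\mathbb T=\mathbb R/\mathbb Z$, let $D_r\subset\mathbb R^2$ be the closed disc of radius $r$, and let $J$ be rotation by $\pi/2$. In a tube $\mathbb T\times D_2$ with coordinates $(s,y)$, a natural model for field lines is a Hamiltonian system in which $s$ plays the role of time.

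Fix a framed link $L=L_1\cup\dots\cup L_n$, and label each component electric or magnetic. For each component choose Hamiltonians $H^j_t(s,y)$ on $\mathbb T\times\mathbb R^2$. We require that they vanish for $|y|\ge1$ and depend continuously on $t\in[-\infty,\infty]$ in the $C^\infty$ topology. Let $\varphi^j_{t,s}$ be the flow, from $0$ to $s$, of

$$\frac{dy}{ds}=J\nabla_yH^j_t(s,y).$$

The dependence on the physical time $t$ is otherwise arbitrary, so the model may undergo bifurcations.

**Theorem 3.** *For every $k\ge1$ and $\varepsilon>0$ there are a light field with compactly supported initial data and embeddings $\Theta^j_t:\mathbb T\times D_2\to\mathbb R^3$, smooth in $t\in\mathbb R$, with the following properties.*

*(a) At each time the $\Theta^j_t$ form a framed tubular neighborhood of a link isotopic to $L$, and $|\partial_t\Theta^j_t|<1$.*

*(b) At each time the field $\mathbf E(t)$ or $\mathbf B(t)$, according to the label of $L_j$, is transverse to the discs $\Theta^j_t(\{s\}\times D_2)$. Its line through $\Theta^j_t(0,y)$, $y\in D_1$, has the form $s\mapsto\Theta^j_t(s,\psi^j_{t,s}(y))$ for $0\le s\le1$, and*

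$$\sup_{t\in\mathbb R}\ \sup_{0\le s\le1}\ \|\psi^j_{t,s}-\varphi^j_{t,s}\|_{C^k(D_1)}<\varepsilon. \tag{8}$$

*(c) If the Hamiltonians do not depend on $t$, every slice contains tubes of the same link type in which the analogue of (b) holds for $\mathbf E_f,\mathbf B_f$, with $C^0$ in place of $C^k$.*

*(d) Properties (b) and (c) hold, with the same tubes, for all divergence-free initial data in a neighborhood of the given data in the Schwartz topology. None of these fields is null.*

In particular, the Poincaré return map $\psi^j_{t,1}$ approximates a prescribed path of Hamiltonian disc maps uniformly for all time. The tubes escape to infinity, as they must by Huygens' principle.

### 4.2. From static fields to pulses

The construction has three steps.

First, we realize the model by static fields, free of curl and divergence, in thin tubes. The transverse motions directly available are the gradients of planar harmonic functions. Their Lie brackets span all polynomial Hamiltonian fields, and rapid oscillation along the tube turns the brackets into actual motions (Appendix C).

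Second, we shrink the tubes. A family of static fields then varies slowly compared with the time light takes to cross them, and it can be corrected to an exact local solution. A Runge theorem replaces this by a global solution.

Third, we apply a conformal inversion. It stretches a finite part of the history of the tubes over the whole time axis. Approximation and stability for all time are thereby reduced to estimates on a compact set (Appendix D).

The use of thin tubes followed by global approximation comes from the work of Enciso and Peralta-Salas on steady Euler flows [9]. Universality of return maps for those flows was proved by Berger, Florio and Peralta-Salas [10]. Producing brackets by oscillation is a classical averaging device [11].

## 5. Geometry of the field lines in a pulse

Any feature of a Hamiltonian disc map that is stable under perturbation can now be made permanent in light. In the two statements below, "open" refers to the Schwartz topology on divergence-free data, and each open set contains compactly supported data.

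**Corollary 1.** *For every link $L$ with components labelled electric or magnetic, there is a nonempty open set of non-null light fields with the following properties. At every time there are closed lines of the prescribed kinds forming a link isotopic to $L$. They depend smoothly on $t$, and each is enclosed by an invariant torus of its field. Closed lines forming $L$ also exist on every slice.*

**Corollary 2.** *There is a nonempty open set of non-null light fields in which, at every time, every link type is formed by closed magnetic lines and every link type is formed by closed electric lines. These lines depend continuously on $t$.*

Corollary 1 uses a twist map as the model. Corollary 2 uses a horseshoe, together with a theorem of Kin [12] that rests on Ghrist's universal template [13]. The proofs are in Appendix E. There is no conflict with Theorem 2, which concerns all the lines of the field at once.

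## 6. Summary

For localized light, nullness is equivalent to causal transport of magnetic flux, and also to independence of the magnetic topology from the slice. Individual structures need much less. Arbitrary links, invariant tori and horseshoes last forever in open sets of light fields that include compactly supported pulses.

We have not classified the fields whose lines are preserved in just one inertial frame, by a flow that exceeds the speed of light or does not conserve flux. By Theorem 2, any localized non-null example must change its topology on other slices.

## Appendix A. Causal transport and nullness

Condition (3) holds at all times. Indeed, $\partial_tW+\nabla\cdot\mathbf S=0$ and $|\mathbf S|\le W$ give $\left|\frac{d}{dt}\int\min(|x|,R)\,W\,dx\right|\le\mathcal E$, and we let $R\to\infty$.

We need a time-integrated form of the classical equipartition of energy.

**Lemma 1.** *For a localized light field,*

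$$\lim_{T\to\infty}\int_{-T}^{T}\left(\|\mathbf E(t)\|_{L^2}^2-\|\mathbf B(t)\|_{L^2}^2\right)dt=0 .$$

*Proof.* Use the unitary Fourier transform, with variable $p$, and put $b=i(p/|p|)\times\hat{\mathbf B}$. Then $|b|=|\hat{\mathbf B}|$, and Maxwell's equations become $\partial_t\hat{\mathbf E}=|p|b$ and $\partial_tb=-|p|\hat{\mathbf E}$. Hence

$$|\hat{\mathbf E}|^2-|\hat{\mathbf B}|^2=\cos(2|p|t)\left(|\hat{\mathbf E}_0|^2-|\hat{\mathbf B}_0|^2\right)+2\sin(2|p|t)\operatorname{Re}\left(\hat{\mathbf E}_0\cdot\overline{b_0}\right).$$

The integral in the lemma therefore equals

$$\int\sin(2|p|T)\,\frac{|\hat{\mathbf E}_0|^2-|\hat{\mathbf B}_0|^2}{|p|}\,dp .$$

Kato's inequality [14], with position and momentum interchanged, states that $\int|p|^{-1}|\hat u|^2\,dp\le\frac\pi2\int|x||u|^2\,dx$. By (3), the fraction above is integrable. The Riemann–Lebesgue lemma in the variable $|p|$ finishes the proof. ∎

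**Proof of Theorem 1.** Since $\mathbf E\cdot(\mathbf v\times\mathbf B)=-\mathbf v\cdot\mathbf S$ and $\mathcal P\mathbf E=\mathbf E$,

$$\int(W-\mathbf v\cdot\mathbf S)\,dx=\left\langle\mathbf E,\mathcal P(\mathbf E+\mathbf v\times\mathbf B)\right\rangle+\tfrac12\left(\|\mathbf B\|_{L^2}^2-\|\mathbf E\|_{L^2}^2\right).$$

The first term on the right is at most $\sqrt{2\mathcal E}\,\Gamma_{\mathbf v}(t)$. Also $W-\mathbf v\cdot\mathbf S\ge W-|\mathbf S|\ge0$. Integrate over $[-T,T]$ and let $T\to\infty$. Lemma 1 and monotone convergence give (6).

If (4) holds, then $\Gamma_{\mathbf v}=0$ for almost every $t$, so $W=|\mathbf S|=\mathbf v\cdot\mathbf S$ almost everywhere. By (2) and continuity the field is null. Since $|\mathbf v|\le1$, we also get $\mathbf v=\mathbf S/W$ almost everywhere on $\{W>0\}$.

Conversely, suppose only that $\mathbf E\cdot\mathbf B=0$ and $|\mathbf E|\le|\mathbf B|$ everywhere. Put $\mathbf v=\mathbf S/|\mathbf B|^2$ where $\mathbf B\neq0$, and $\mathbf v=0$ elsewhere. This field is causal and satisfies $\mathbf E+\mathbf v\times\mathbf B=0$, so (4) holds. This proves both the converse and the assertion following the theorem. ∎

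## Appendix B. Topology on spacelike slices

### B.1. Null fields

Let the field be null. We make no assumption about its zeros. On $\Omega=\{W>0\}$ the unit field $\mathbf V=\mathbf S/W$ is smooth, and conservation of energy and momentum give [5, Appendix A]

$$\partial_tW+\nabla\cdot(W\mathbf V)=0,\qquad \partial_t\mathbf V+(\mathbf V\cdot\nabla)\mathbf V=0 .$$

The integral curves of $K=\partial_t+\mathbf V\cdot\nabla$ are thus straight null segments. Along the one through $(t_0,x_0)$, the continuity equation gives

$$W\,\det\!\big(I+(t-t_0)\,D\mathbf V(t_0,x_0)\big)=W(t_0,x_0).$$

The determinant is bounded on bounded time intervals, so $W$ cannot tend to zero in finite time. Every maximal integral curve in $\Omega$ is therefore a complete null line. It meets each slice exactly once, transversally.

By (1), $\iota_K\mathcal F=0$. Since $K$ is transverse to a slice, $\mathbf B_f$ vanishes exactly at the points of the slice outside $\Omega$. Following the null lines gives a diffeomorphism between the parts of any two slices in $\Omega$. It preserves the restriction of $\mathcal F$, because $d\mathcal F=0$ and $\iota_K\mathcal F=0$. Hence it takes magnetic lines to magnetic lines. This proves the first half of Theorem 2.

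Now let the field be localized and not null. By Appendix A, one of the following two cases occurs.

### B.2. The case $\mathbf E\cdot\mathbf B\not\equiv0$

**Lemma 2.** *Let $X$ be smooth and divergence-free on $\mathbb R^3$, with $\int(1+|x|)|X|^2\,dx<\infty$. If $D$ is a small disc transverse to $X$, some line starting on $D$ returns to $D$.*

*Proof.* Suppose none does. The map sending $(y,\lambda)$ to the point reached from $y\in D$ after flow time $\lambda\geq 0$ is then injective. It pulls volume back to $d\Phi\,d\lambda$, where $\Phi$ is the flux measure on $D$. A line that stays in a ball exists for all $\lambda>0$, and the ball has finite volume. So $\Phi$-almost every line starting on $D$ is unbounded.

Let $\chi_R(x)=\chi(x/R)$, where $\chi=1$ for $|x|\le1$ and $\chi=0$ for $|x|\ge2$. For large $R$, the function $\chi_R$ passes from $1$ to $0$ along almost all these lines. By Cauchy–Schwarz,

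$$0<\Phi(D)\le\int|X\cdot\nabla\chi_R|\,dx\le C\Big(\int_{|x|\ge R}|x||X|^2\,dx\Big)^{1/2}.$$

The right side tends to zero, a contradiction. ∎

For irrational $\theta$, a *$\theta$-tube* of a vector field is an open union of nonconstant lines that is homeomorphic, line for line, to the suspension of the rotation by $2\pi\theta$ of an open disc. Having a $\theta$-tube depends only on the topological type.

**Lemma 3.** *A given vector field has $\theta$-tubes for only countably many $\theta$.*

*Proof.* If a $\theta$-tube meets a $\theta'$-tube, they share a non-closed line. Its closure is a torus whose foliation is homeomorphic to the linear foliations of slopes $\theta$ and $\theta'$. Comparing asymptotic directions in homology shows that $\theta$ and $\theta'$ lie in the same orbit of $GL_2(\mathbb Z)$, acting by fractional linear maps. Tubes belonging to different orbits are therefore disjoint open sets. Only countably many orbits can occur, and each orbit is countable. ∎

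It now suffices to produce, for each irrational $\theta$, a slice with a $\theta$-tube. We use the argument of the elementary $C^0$ closing lemma.

*Deforming the slice.* Near a point $(t_0,x_0)$ where $\mathbf E\cdot\mathbf B\ne0$, the form $\mathcal F$ is symplectic. Darboux's theorem, with one coordinate prescribed, gives coordinates centered there in which

$$\tau=t-t_0,\qquad \mathcal F=d\tau\wedge ds+dy_1\wedge dy_2 .$$

Choose $a>0$ so that the chart contains the box $\{\tau=0,\ 0\le s\le a,\ |y|\le a\}$. The magnetic lines in the box are $y=\text{const}$. Reversing all lines if necessary, we assume that $s$ increases along them.

Let $H(s,y)$ be smooth, compactly supported inside the box, and small in $C^1$. The hypersurface $\tau=H(s,y)$, continued by $t=t_0$, is then a slice. On it,

$$\mathcal F=d_yH\wedge ds+dy_1\wedge dy_2 .$$

Identify this slice with $t=t_0$ through $(s,y)$. Its magnetic lines are unchanged outside the box. Inside, they follow the Hamiltonian flow of $H$.

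*Choosing a returning arc.* Fix a small $r<a/2$. By Lemma 2, some arc of a line of $\mathbf B(t_0)$ starts and ends on $\{s=0,\ |y|<r\}$. It crosses $\{s=0,\ |y|\le a\}$ at finitely many points.

If the line is not closed, consider the crossing points on the straight segment joining the ends of the arc. Choose two that are adjacent on this segment, and call them $y_-$ and $y_+$ in the order in which the line visits them. If the line is closed, take one full period and let $y_-=y_+$ be its starting point.

In either case $|y_+-y_-|<2r$, and the segment $[y_-,y_+]$ has a neighborhood $U\subset\{|y|<a\}$ containing no other crossing point. The arc from $(a,y_-)$ to $(0,y_+)$ avoids $(0,a)\times U$. Nearby lines define an area-preserving germ

$$g:(\mathbb R^2,y_-)\to(\mathbb R^2,y_+),$$

which is unaffected by any $H$ compactly supported in $(0,a)\times U$.

*Closing the line.* Let $l(y)$ be the affine function that vanishes on the segment and has Hamiltonian vector field $y_--y_+$. Put $H_1=\beta(s)\chi(y)l(y)$. Here $\beta\geq 0$ is a fixed bump function of integral one supported in $(0,a/2)$. The cutoff $\chi$ equals one near the segment, is supported in an $\eta$-neighborhood of it inside $U$, and satisfies $|\nabla\chi|\le C/\eta$.

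Since $|l|\le2r\eta$ on the support of $\chi$, we have $\|H_1\|_{C^1}\le Cr$, with $C$ independent of $\eta$. Near $y_+$, the flow of $H_1$ across the box is the translation $T$ taking $y_+$ to $y_-$.

*Prescribing the return map.* Let $R_\theta$ be rotation by $2\pi\theta$ about $y_-$, and take $y_-$ as the origin. The area-preserving germ $q=R_\theta(Tg)^{-1}$ fixes the origin. It is joined to the identity by a smooth path of such germs: use $\lambda^{-1}q(\lambda y)$ to reach its linear part, and then the connectedness of $SL_2(\mathbb R)$.

Parametrize this path so that it moves only within a compact subinterval of $(a/2,a)$. It is generated by a Hamiltonian vanishing to second order at $y=0$. Cutting the Hamiltonian off at a small radius $\eta'$ gives a function $H_2$, supported in $(a/2,a)\times U$, that generates the same germ and has $\|H_2\|_{C^1}=O(\eta')$.

Choosing first $r$ and then $\eta'$ small, $H=H_1+H_2$ defines a slice. On it the return map near $y_-$ is exactly $qTg=R_\theta$. The lines through a small disc about $y_-$ form a $\theta$-tube. By Lemma 3, uncountably many topological types occur.

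### B.3. The case $\mathbf E\cdot\mathbf B\equiv0$ and $|\mathbf E|>|\mathbf B|$ somewhere

Near such a point $(t_0,x_0)$,

$$\mathcal F=\mathbf E^\flat\wedge\big(dt-\mathbf S^\flat/|\mathbf E|^2\big),$$

and the second factor is timelike. As $\mathcal F$ is closed and of rank two, there are centered coordinates $(\tau,s,y_1,y_2)$ with $\mathcal F=d\tau\wedge ds$. After a unimodular linear change of $(\tau,s)$, the covector $d\tau$ is timelike at the point. So $\tau=0$ is locally a spacelike graph $t=f_0(x)$.

A small piece of this graph extends to a slice. Take $f=t_0+\chi\,(f_0-t_0)$, where $\chi$ is a logarithmic cutoff with small support, equal to one near $x_0$, and with $|x-x_0||\nabla\chi|$ small. On the piece, $\mathbf B_f$ vanishes identically. Choose $a$ so that its interior contains $\{0\le s\le a,\ |y|\le3a\}$.

Let $O$ be a connected open set with closure in the rectangle $(0,a)\times(a,2a)$. Choose a smooth $q\ge0$ on $\mathbb R^2$ with $\{q>0\}=O$, and put

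$$H(s,y)=\eta\int_0^{|y|}\big(q(s,r)-q(s,r-a)\big)\,dr .$$

This function is smooth and compactly supported in the piece. For small $\eta>0$, replacing $\tau=0$ by $\tau=H$ gives another slice, on which $\mathcal F=d_yH\wedge ds$ locally. The set where its magnetic field is nonzero has the connected component $\{(s,|y|)\in O\}\cong O\times S^1$.

Now let $O$ be an open disc minus a compact set homeomorphic to the ordinal $\omega^\alpha+1$, where $\alpha\ge1$ is countable. The space of ends of $O\times S^1$ is that compact set together with one isolated point. Its Cantor–Bendixson rank determines $\alpha$. We obtain uncountably many pairwise non-homeomorphic components. Each set $\{\mathbf B_f\ne0\}$ has only countably many components, so uncountably many topological types occur. This completes the proof of Theorem 2. ∎

## Appendix C. Static fields with prescribed lines

In this appendix $H_\sigma(s,y)$ is a family of Hamiltonians as in Section 4, parametrized by $\sigma\in[-1,1]$, with flow $\varphi_{\sigma,s}$. We may assume $\varepsilon<1/2$.

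**Lemma 4.** *Let $\omega\in C^\infty(\mathbb T)$. There is a function $h(\sigma,s,y)$, polynomial in $\sigma$, smooth in $s\in\mathbb T$, and a harmonic polynomial in $y$, such that the flow of*

$$\frac{dy}{ds}=-\omega(s)Jy+\nabla_yh \tag{9}$$

*differs from $\varphi_{\sigma,s}$ by less than $\varepsilon/3$ in $C^k(D_1)$, uniformly in $\sigma$ and $s\in[0,1]$.*

*Proof.* The gradient of a harmonic polynomial is, up to sign, the Hamiltonian field of its harmonic conjugate. With $\zeta=y_1+iy_2$, the Poisson bracket $\{\zeta^{a+1},\bar\zeta^{\,b+1}\}$ is a nonzero multiple of $\zeta^a\bar\zeta^{\,b}$. Taking real and imaginary parts, every polynomial Hamiltonian field is a linear combination of brackets

$$[X,Y]=DY\cdot X-DX\cdot Y,$$

where $X,Y$ are gradients of real harmonic polynomials.

Apply Weierstrass approximation to $H_\sigma+\frac12\omega|y|^2$. It shows that $J\nabla H_\sigma$ is approximated in $C^{k+1}(D_2)$, uniformly in $(\sigma,s)$, by fields

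$$-\omega Jy+\sum_{l=1}^{m}a_l(\sigma,s)\,[X_l,Y_l], \tag{10}$$

with $X_l,Y_l$ as above and $a_l$ polynomial in $\sigma$ and smooth in $s$. By Gronwall's inequality, it suffices to approximate the flow of a fixed field (10).

Put

$$U(\vartheta,\sigma,s,y)=\sum_l\big(a_l\cos(l\vartheta)X_l+2l\sin(l\vartheta)Y_l\big),\qquad
Q_1=\sum_l\Big(\frac{a_l}{l}\sin(l\vartheta)X_l-2\cos(l\vartheta)Y_l\Big).$$

Then $\partial_\vartheta Q_1=U$, and the mean of $D_yU\cdot Q_1$ over $\vartheta$ is $\sum_la_l[X_l,Y_l]$. Let $Q_2$ be a periodic $\vartheta$-primitive of $D_yU\cdot Q_1$ minus this mean.

For $\mu^2\in2\pi\mathbb N$, choose $h$ with $\nabla_yh=\mu\,U(\mu^2s,\sigma,s,y)$. This $h$ has the required form. In (9), substitute

$$y=z+\mu^{-1}Q_1(\mu^2s,\sigma,s,z)+\mu^{-2}Q_2(\mu^2s,\sigma,s,z).$$

The terms of order $\mu$ cancel. The resulting vector field in $z$ is (10) plus an error $O(\mu^{-1})$ in $C^{k+1}(D_2)$, uniformly in $(\sigma,s)$. The substitution is also $O(\mu^{-1})$-close to the identity in that norm. Gronwall's inequality for the flow and its variational equations proves the lemma for large $\mu$. ∎

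Let $\gamma:\mathbb T\to\mathbb R^3$ be a knot parametrized with constant speed $\ell$. Let $n_1,n_2$ be an orthonormal normal frame representing its framing. For small $\rho$ use the coordinates

$$\xi(s,y)=\gamma(s)+\rho\,(y_1n_1(s)+y_2n_2(s)),\qquad |y|\le3. \tag{11}$$

**Lemma 5.** *For all small $\rho$, the tube (11) carries a smooth field $\mathbf g(\sigma,\xi)$, polynomial in $\sigma$, with $\nabla\times\mathbf g=0$ and $\nabla\cdot\mathbf g=0$. For $\sigma\in[-1,1]$ it is transverse to the discs $\{s\}\times D_2$. The maps obtained by following its lines from $\{0\}\times D_1$ differ from $\varphi_{\sigma,s}$ by less than $2\varepsilon/3$ in $C^k(D_1)$, uniformly in $\sigma$ and $s\in[0,1]$.*

*Proof.* Put $\omega=n_1'\cdot n_2$ and $\mathcal D=\partial_s-\omega\,(Jy)\cdot\nabla_y$. The Euclidean metric is

$$A^2ds^2+\rho^2|dy+\omega Jy\,ds|^2,\qquad A=\ell-\rho\,\kappa(s)\cdot y,$$

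for a smooth $\kappa:\mathbb T\to\mathbb R^2$. Consequently,

$$\nabla u=A^{-2}(\mathcal Du)\,\mathcal D+\rho^{-2}\nabla_yu\cdot\nabla_y,\qquad
\Delta u=A^{-1}\mathcal D(A^{-1}\mathcal Du)+\rho^{-2}A^{-1}\nabla_y\cdot(A\nabla_yu).$$

Take $h$ from Lemma 4 and set $u_0=\ell^2s+\rho^2h$. This function is multivalued, but its derivatives are single-valued. Since $\Delta_yh=0$, the function $\Delta u_0$ and each of its $(s,y)$-derivatives are $O(\rho)$, uniformly in $\sigma\in[-1,1]$.

Solve $\Delta w=-\Delta u_0$ in the tube, with $w=0$ on its boundary. By linearity, $w$ is polynomial in $\sigma$. Since $\Delta\big(\rho^2(9-|y|^2)\big)=-4+O(\rho)$, the maximum principle gives $w=O(\rho^3)$. Interior estimates on Euclidean balls of radius $\rho/2$ then give $|\nabla^jw|=O(\rho^{3-j})$ for $|y|\le2$. There, for each multi-index $\alpha$,

$$\partial_y^\alpha w=O(\rho^3),\qquad \partial_y^\alpha\mathcal Dw=O(\rho^2).$$

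The field $\mathbf g=\nabla(u_0+w)$ is free of curl and divergence. Its $s$-component is $1+O(\rho)$, and its lines satisfy

$$\frac{dy}{ds}=-\omega Jy+\nabla_yh+O(\rho),$$

with the error measured in $C^{k+1}(D_2)$, uniformly in $(\sigma,s)$. Lemma 4 and Gronwall's inequality complete the proof. ∎

## Appendix D. From static fields to light for all time

Apply Lemma 5 to the components of a link, with $\rho$ so small that the tubes are disjoint. Let $N$ be the union of the tubes $|y|\le3$, and $N_0$ the union of the tubes $|y|\le2$. Define $\mathbf G=\mathbf g$ on the electric tubes and $\mathbf G=i\mathbf g$ on the magnetic ones. We use an auxiliary Minkowski space with coordinates $(t',x')$, and fix a unit vector $e\in\mathbb R^3$.

**Lemma 6.** *Given $\eta>0$, for every sufficiently small $\delta>0$ there is a light field $\mathbf F'$, with data compactly supported in $\mathbb R^3\setminus\{0\}$, such that*

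$$\|\mathbf F'(t',e+\delta\xi)-\mathbf G(t',\xi)\|_{C^{k+1}([-2,2]\times N_0)}<\eta. \tag{12}$$

*Proof.* In the variables $(t',\xi)$, Maxwell's equations read $i\delta\,\partial_{t'}\mathbf F'=\nabla\times\mathbf F'$ and $\nabla\cdot\mathbf F'=0$. Any vector solution of $\delta^2\partial_{t'}^2\mathbf Z=\Delta\mathbf Z$ is a Hertz potential for a solution, namely

$$\mathbf F[\mathbf Z]=i\delta\,\partial_{t'}\nabla\times\mathbf Z+\nabla\times\nabla\times\mathbf Z .$$

*A local solution.* Since $H^2(N)=0$, we can write $\mathbf G=\nabla\times\mathbf M$ with $\mathbf M$ polynomial in $\sigma$. Subtracting a gradient, we arrange that $\nabla\cdot\mathbf M=0$. Then $\Delta\mathbf M=-\nabla\times\mathbf G=0$. Let $\Delta_D^{-1}$ be the inverse of the Dirichlet Laplacian on $N$, acting on Cartesian components, and put

$$\mathbf Z_0=\frac1{i\delta}\int_0^{t'}\mathbf M(\sigma,\xi)\,d\sigma,\qquad
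\mathbf Z=\sum_{j\ge0}\left(\delta^2\partial_{t'}^2\Delta_D^{-1}\right)^j\mathbf Z_0 .$$

The sum is finite, and $\Delta\mathbf Z=\delta^2\partial_{t'}^2\mathbf Z$ because $\Delta\mathbf Z_0=0$. Moreover $\mathbf F[\mathbf Z_0]=\mathbf G$, and $\mathbf Z-\mathbf Z_0=O(\delta)$ with all derivatives on $[-2,2]\times N$. Hence $\mathbf F[\mathbf Z]=\mathbf G+O(\delta)$. Fix any $\delta$ so small that this error is below $\eta/2$ and $e+\delta N\subset\{|x'-e|<1/2\}$.

*A global solution.* As $\mathbf Z$ is polynomial in $t'$, its Cauchy data $\mathbf z_0,\mathbf z_1$ are annihilated by some power $\Delta^m$, and

$$\mathbf Z=\sum_{j<m}\delta^{-2j}\Big(\frac{t'^{\,2j}}{(2j)!}\Delta^j\mathbf z_0+\frac{t'^{\,2j+1}}{(2j+1)!}\Delta^j\mathbf z_1\Big). \tag{13}$$

Let $\mathcal O$ be the union of the interior of $N$ and the ball $\{|e+\delta\xi|<1/3\}$. Extend $\mathbf z_0,\mathbf z_1$ by zero to this ball. The set $\mathcal O$ is bounded and open, with connected complement.

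For such a set, the Lax–Malgrange theorem [15, Theorem 4.4.5] states that every solution in $\mathcal O$ of a constant-coefficient elliptic equation is a $C^\infty(\mathcal O)$-limit of solutions on $\mathbb R^3$. Apply it to $\Delta^m$, and insert the approximations of $\mathbf z_0,\mathbf z_1$ into (13). This gives global Hertz potentials, and hence light fields $\mathbf F_\nu$. They converge smoothly to $\mathbf F[\mathbf Z]$ on $[-2,2]\times N_0$, and their data converge smoothly to zero on $|x'|\le1/4$.

*Compact support.* In the variable $x'$ write

$$\mathbf F_\nu(0,\cdot)=\nabla\times\mathbf a_\nu,\qquad \mathbf a_\nu(x')=\int_0^1\lambda\,\mathbf F_\nu(0,\lambda x')\times x'\,d\lambda .$$

Then $\mathbf a_\nu\to0$ smoothly on $|x'|\le1/4$. Fix $\chi\in C_c^\infty(\mathbb R^3\setminus\{0\})$ equal to one on $1/4\le|x'|\le5$, and replace the data by $\nabla\times(\chi\mathbf a_\nu)$.

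The change in $|x'|\ge5$ cannot affect the region $|t'|\le2$, $|x'|\le2$. The change in $|x'|\le1/4$ tends to zero in every Sobolev norm, and these norms are conserved by the evolution. So (12) holds for large $\nu$. ∎

**Proof of Theorem 3.**

*The inversion.* The map

$$\mathcal I(t',x')=\frac{(t',x')}{|x'|^2-t'^2}$$

is a conformal involution of $\mathcal R=\{|x'|>|t'|\}$. Maxwell's equations are conformally invariant, so $\mathcal I^*\mathcal F'$ is a solution in $\mathcal R$. Its dual form is $\mathcal I^*\mathcal G'$ up to sign.

For $\mathbf F'$ as in Lemma 6, the data of $\mathcal I^*\mathcal F'$ at $t=0$ are compactly supported away from the origin. Let $\mathbf F$ be the global light field with these data. Since $\mathcal R$ is the domain of dependence of $\{t=0,\ x\ne0\}$, we have $\mathcal F=\mathcal I^*\mathcal F'$ throughout $\mathcal R$.

With $r=|x'|$, define

$$\sigma(u)=\frac{2u}{1+\sqrt{1+4u^2}},\qquad f_t(x')=r\,\sigma(tr),\qquad
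\Lambda_t(x')=\Big(\frac1{2r}+\sqrt{\frac1{4r^2}+t^2}\,\Big)\frac{x'}r .$$

Direct substitution gives

$$\mathcal I\big(f_t(x'),x'\big)=\big(t,\Lambda_t(x')\big). \tag{14}$$

Each $\Lambda_t$ is an embedding of $\mathbb R^3\setminus\{0\}$, and $|\partial_t\Lambda_t|<1$. By (14), it takes the lines of $\mathbf B'_{f_t}$ and $\mathbf E'_{f_t}$, defined by (5), to those of $\mathbf B(t)$ and $\mathbf E(t)$.

*The tubes.* The function $\sigma(t)$ is a homeomorphism of $[-\infty,\infty]$ onto $[-1,1]$. Use it to reparametrize the Hamiltonians, and construct $\mathbf G$ around the mirror image of the framed link $L$. With $\xi_j$ the coordinates (11) on the $j$th tube, put

$$\Theta^j_t(s,y)=\Lambda_t\big(e+\delta\,\xi_j(s,y)\big).$$

On the ball $|x'-e|\le1/2$, each $\Lambda_t$ is an orientation-reversing embedding, and so is isotopic to a reflection. This proves (a).

*Uniformity in time.* For every $j$, the function $u^j\sigma^{(j)}(u)$ is bounded on $\mathbb R$. Hence each derivative of $f_t$ is bounded on $1/2\le r\le2$, uniformly in $t\in\mathbb R$. As functions of $\xi\in N_0$ in the $C^{k+1}$ norm,

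$$f_t(e+\delta\xi)=\sigma(t)+O(\delta),\qquad (\nabla f_t)(e+\delta\xi)=O(1).$$

On a magnetic tube $\operatorname{Re}\mathbf G=0$. Equations (5) and (12) therefore give

$$\sup_{t\in\mathbb R}\big\|\mathbf B'_{f_t}(e+\delta\xi)-\mathbf g(\sigma(t),\xi)\big\|_{C^{k+1}}\le C(\eta+\delta), \tag{15}$$

where $C$ depends only on $k$, $N$ and $\mathbf G$. The same estimate holds for $\mathbf E'_{f_t}$ on an electric tube. The fields $\mathbf g(\sigma,\cdot)$ form a compact family, fixed before $\eta$ and $\delta$. For small $\eta$ and $\delta$, Lemma 5 and (15) give (b).

*Other slices.* If the Hamiltonians do not depend on $t$, we take $\mathbf G$ independent of $\sigma$. Each timelike curve $t\mapsto(t,\Lambda_t(x'))$ meets a given slice $t=f(x)$ exactly once, transversally. Following these curves embeds the tubes in the slice. Interpolating through the slices $\lambda f$, $0\le\lambda\le1$, shows that their link type is $L$.

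Under $\mathcal I$, the relevant part of the slice becomes a spacelike graph $t'=f'(x')$, with $|f'|<|x'|\le2$ and $|\nabla f'|<1$. By (5) and (12), $\mathbf B'_{f'}$ is within $2\eta$ of $\mathbf g$ in $C^0$ on each magnetic tube, whatever the slice. The same holds for $\mathbf E'_{f'}$ on each electric tube. Gronwall's inequality, using only the Lipschitz bounds for $\mathbf g$, gives (c).

*Stability.* Under inversion, a Schwartz perturbation of the data becomes a smooth divergence-free perturbation that vanishes to infinite order at $x'=0$. Each of its $C^m$ norms on $|x'|\le5$ is bounded by a Schwartz seminorm of the original perturbation. By local energy estimates, the strict inequality (12) persists on a Schwartz neighborhood of the data. Properties (b) and (c) were deduced from (12) alone, so they persist too.

Finally, for small $\eta$, (12) makes $|\mathbf E'|\ne|\mathbf B'|$ on the tubes. Nullness is conformally invariant, so none of these fields is null. This proves (d). ∎

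## Appendix E. Closed lines, tori and horseshoes

**Proof of Corollary 1.** On every tube take a radial Hamiltonian, independent of $t$ and $s$, whose time-one map on $D_{1/2}$ is rotation through an angle $\alpha(|y|^2)$ with $0<\alpha<\pi$ and $\alpha'\ne0$. The origin is its only fixed point in $D_{1/2}$, and is nondegenerate.

For small $\varepsilon$, (8) and the implicit function theorem give a unique nearby fixed point of $\psi^j_{t,1}$, depending smoothly on $t$. Its line is a closed curve meeting each disc of the tube once, and is therefore isotopic to the core. On an arbitrary slice, part (c) of Theorem 3 and invariance of the degree of $y\mapsto\psi(y)-y$ give a fixed point of the return map $\psi$, with the same conclusion.

The map $\psi^j_{t,1}$ preserves the area form defined by the flux. A simple loop encircling the origin in $1/4\le|y|\le1/2$ therefore meets its image, because both enclose the fixed point and the same flux. Moser's twist theorem [16] states that a map with this intersection property has an invariant circle if it is sufficiently $C^k$-close to a nondegenerate integrable twist map, for $k$ large enough. By (8), one choice of $k$ and $\varepsilon$ works for all $t$. The lines through the circle form the required torus. Part (d) of Theorem 3 gives openness. ∎

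**Proof of Corollary 2.** Kin's theorem [12] states the following. Suspend the third power of the Smale horseshoe in a standard unknotted solid torus, with a suitable framing. Then every link type is a finite union of its periodic orbits.

Take a model of the horseshoe that is compactly supported in the open unit disc and affine, with determinant one, near its two defining rectangles. By Moser's argument for area forms, it is isotopic relative to these rectangles to a compactly supported area-preserving map. Every such map of the disc is the time-one map of a compactly supported periodic Hamiltonian. The braids of the horseshoe orbits are unchanged, apart from full twists that we absorb in the framing.

Apply Theorem 3 with the third power of this map as a $t$-independent model. Use a two-component unlink, with one electric and one magnetic component.

For each $t$ consider $(1-\lambda)\varphi_s+\lambda\psi_{t,s}$, $0\le\lambda\le1$. For small $\varepsilon$, these maps are embeddings of $D_1$, uniformly $C^1$-close to $\varphi_s$. By structural stability of hyperbolic sets [17, Theorem 18.2.1], their time-one maps have invariant sets conjugate to the model horseshoe, with conjugacies continuous in $\lambda$ and $t$.

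Suspending any finite set of periodic orbits thus gives an isotopy from a link in the model to a link of closed field lines. Hence all link types occur in both tubes at every time, and the lines depend continuously on $t$. Openness again follows from part (d). ∎
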